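\documentclass[11pt, letterpaper]{article}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xspace}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage{hyperref}

\newcommand*{\BAL}{\textsc{Balance}\xspace}
\newcommand*{\DEF}{\textsc{Defer}\xspace}
\newcommand*{\OPT}{\textsc{Opt}\xspace}
\newcommand*{\E}{\mathbb{E}}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Non-Clairvoyant Max Flow Time with Setup Times:\\ Tight Smoothed Bounds and a Constant-Competitive Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ jobs of several types are released over time to a single machine, that each change of type costs a setup of length $s$, and that a scheduler who does not know the processing times has to minimize the maximum flow time.
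M\"acker, Malatyali, Meyer auf der Heide and Riechers showed that the greedy-like algorithm \BAL is $\Theta(\sqrt n)$-competitive, and that its smoothed competitiveness is $O(\sigma^{-2}\log^2 n)$ under multiplicative uniform or truncated normal noise of strength $\sigma$.
They asked whether the true value is independent of $n$.

We determine the smoothed competitiveness of \BAL up to an absolute constant, for all $n$, $s$ and $\sigma$ and both distributions, and show that no greedy-like algorithm is better.
For constant $s$ and uniform noise it is
\[
\Theta\left(\min\left\{\sqrt n,\ \frac{1}{\sigma^{2}\log(2/\sigma)}\right\}+\sqrt{\frac{\log n}{\log\log n}}\right).
\]
For both distributions, the answer to their question is negative.
The obstacle, however, is greediness and not the lack of clairvoyance:
we give a deterministic non-clairvoyant algorithm that is $26$-competitive on every instance, without any noise.
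\end{abstract}

\section{Introduction}
Suppose that a single machine serves a stream of jobs, each with a release time, a size and a type.
Jobs of equal type may follow one another directly, whereas a change of type blocks the machine for $s$ time units.
A scheduler that minimizes the maximum flow time, the longest time between the release and the completion of a job, is pulled in two directions.
It should serve old jobs first, and it should change the type rarely.
We study this problem online and under non-clairvoyance \cite{nonclairvoyant}: a job is unknown before its release, and its size is unknown before its completion.

M\"acker et al.\ \cite{source} motivate this model by servers that have to load data for their requests and by machines that are reconfigured between orders.
They analyze a variant of FIFO called \BAL and show that its competitiveness of $\Theta(\sqrt n)$ is the best possible for a greedy-like algorithm.
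Their main theorem states that the expected ratio drops to $O(\sigma^{-2}\log^2n)$ for constant $s$ if the sizes are randomly perturbed.
They leave open whether this can be improved and suggest that the truth might not depend on $n$.

In this paper, we settle this question and also determine, up to a constant, what an arbitrary non-clairvoyant algorithm can achieve.
Section~\ref{sec:model} fixes the model and Section~\ref{sec:related} discusses earlier work.
In Section~\ref{sec:algo} we present the algorithm \DEF, which is $26$-competitive in the worst case and hence under every perturbation (Theorem~\ref{th:defer}).
To our knowledge, the best previous non-clairvoyant guarantees were the two bounds above.
Our main result, proved in Section~\ref{sec:smoothed}, is that the smoothed competitiveness of \BAL is $\Theta(\Psi)$ and that of every greedy-like algorithm is $\Omega(\Psi)$ (Theorem~\ref{th:main}).
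Here $\Psi\coloneqq 1+\Psi_1+\Psi_2$ with
\begin{equation}\label{eq:psi}
\Psi_1\coloneqq\min\left\{\sqrt{\bar s n},\ g\Bigl(\frac{s}{\sigma^2}\Bigr),\ g\Bigl(\frac{n}{\sigma^2}\Bigr)^{1/3}\right\},
\qquad
\Psi_2\coloneqq\sqrt{\frac{\bar s\ln n}{\kappa+\ln\ln n}},
\end{equation}
where $\bar s\coloneqq\min\{s,1\}$, $g(x)\coloneqq x/\ln(e+x)$, and $\kappa=3$ for uniform and $\kappa=\sigma^{-2}$ for truncated normal noise.
The hidden constants do not depend on $n$, $s$ or $\sigma$.

The two terms have different causes.
The term $\Psi_1$ measures how long a bad instance survives typical noise.
The term $\Psi_2$ comes from rare events: a long instance contains a stretch in which all perturbations are close to their maximum, and there the noise no longer protects the algorithm.

\section{Model \& Notions}
\label{sec:model}
We use the model of \cite{source}.
An instance consists of at most $n$ jobs, where $n\ge 3$.
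Job $j$ has a release time $r_j$, a size $p_j\ge1$ and a type $\tau_j$.
The machine runs one job at a time without preemption.
It needs a setup of length $s>0$ before the first job and before every job whose type differs from that of its predecessor.
If $j$ completes at time $c_j$, its flow time is $F_j\coloneqq c_j-r_j$.
We write $F\coloneqq\max_jF_j$ for the algorithm under discussion and $F^*$ for the value of an optimal offline schedule \OPT.

The machine is unconfigured when the first job is released, so that $F^*\ge\max\{s,\max_jp_j\}$, as in \cite{source}.
It does not matter whether later setups may begin before the corresponding job is released.
Our upper bounds allow \OPT to do this, and the offline schedules in our lower bounds never do it.

A \emph{batch} is a maximal sequence of consecutively processed jobs of one type, possibly with idle time between them.
Setup time and idle time are called \emph{overhead}, and overhead is \emph{associated} to the next job that is processed.
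For a nonempty set $J$ of jobs, let $w(J)\coloneqq\sum_{j\in J}p_j$ and $\spn(J)\coloneqq\max_{j\in J}r_j-\min_{j\in J}r_j$.

\paragraph*{Non-Clairvoyant and Greedy-like Algorithms}
A job is \emph{pending} if it has been released but not yet selected.
Whenever the machine is free and some job is pending, the algorithms in this paper \emph{select} a pending job, perform a setup if needed, and process the job.
The \emph{active} type is the type of the job selected last.
A non-clairvoyant algorithm sees the release times and types of the released jobs, but only the sizes of the completed ones.

The class of \emph{greedy-like} algorithms was defined in \cite{source}, following the priority algorithms of \cite{priority}.
At each selection, such an algorithm fixes a total order on all conceivable jobs and takes the first pending job in this order.
We allow the order to depend on the current time, on the jobs selected so far and on random bits.
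It may not depend on the jobs that have not been selected.

\paragraph*{Quality Measure}
An algorithm is $c$-\emph{competitive} if $F\le cF^*$ on every instance.
For \emph{smoothed competitiveness} \cite{smoothedComp}, an adversary fixes an instance, and then every size is replaced by $\hat p_j\coloneqq(1+X_j)p_j$, where the $X_j$ are independent copies of a random variable $X$.
The smoothed competitiveness is the supremum, over all instances with at most $n$ jobs, of $\E[F/F^*]$, where $F$ and $F^*$ refer to the perturbed instance.

\section{Related Work}
\label{sec:related}
The closest work is that of M\"acker et al.\ \cite{source}; the problem is also treated in M\"acker's thesis \cite{thesis}.
Besides the bounds quoted above, they prove that \BAL is $O(1)$-competitive if there are only two types.
With the dependence on $s$ made explicit, their smoothed bound reads $O(\sigma^{-2}s\log^2n)$.
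We take two ideas from their analysis.
One is to estimate the number of setups by a quantity that is not affected by the perturbation.
The other is that \BAL loses a setup against \OPT only on a long batch of \OPT.

Divakaran and Saks \cite{saks} give an $O(1)$-competitive algorithm for the clairvoyant problem, where setup times may depend on the type, and show that the offline problem is NP-hard.
Theorem~\ref{th:defer} shows that clairvoyance is not needed for a constant ratio.
Our lower bounds are built from a phase with one short and one long type.
This phase comes from the $\Omega(\sqrt n)$ bound in \cite{source}, which in turn generalizes an instance from \cite{saks}.
Without setups, FIFO is optimal on one machine; see \cite{flowtime}.
Kawase et al.\ \cite{kawase} study setups together with unknown processing times for the makespan on parallel machines.

Smoothed competitiveness was introduced by Becchetti et al.\ \cite{smoothedComp} and applied to metrical task systems by Sch\"afer and Sivadasan \cite{taskSystems}.
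Two of our probabilistic tools are variants of known facts, and we include their short proofs.
Reverse Chernoff bounds for log-concave distributions, such as \eqref{eq:cramer} below, appear in sharper form in the work of Brazitikos and Chasapis \cite{cramer}.
Lemma~\ref{le:poisson} is a Poisson-type bound in the style of Klass and Nowicki \cite{klass}.

\section{A Non-Clairvoyant Online Algorithm}
\label{sec:algo}
In this section, we present \DEF (Algorithm~\ref{alg:defer}).
Like \BAL, it stays with the active type as long as this does not favor much younger jobs over much older ones.
The difference lies in the choice of the next type.
If the oldest job is followed by further jobs of its type, it may be the beginning of a long batch of \OPT.
Starting that batch now could force us to interrupt it later for another old job, at the price of an extra setup.
Therefore \DEF serves the other old job first.
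This test inspects the pending jobs, so \DEF is not greedy-like.

\begin{algorithm}[ht]
Whenever the machine is free at time $t$ and some job is pending, let $j$ be a pending job with smallest release time and let $d\coloneqq(t-r_j)/10$.
\begin{enumerate}[(1)]
\item If a pending job of the active type was released by time $r_j+5d$, select the oldest such job.
\item Otherwise, check whether
\begin{itemize}
\item some pending job $j'$ with $\tau_{j'}\ne\tau_j$ satisfies $r_{j'}\le r_j+d$, and
\item some job of type $\tau_j$ was released in $(r_j+2d,\,r_j+4d]$.
\end{itemize}
If both hold, select such a job $j'$. If not, select $j$.
\end{enumerate}
\caption{Description of \DEF}
\label{alg:defer}
\end{algorithm}

The algorithm uses neither sizes nor setup times.
In this section we therefore allow arbitrary positive sizes and a separate setup time $s_\tau$ for each type $\tau$.
Let $s_{\max}$ be the largest setup time and $D\coloneqq\max\{F^*,s_{\max}\}$.
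In the model of Section~\ref{sec:model} we have $D=F^*$.

\subsection{Basic Properties of \DEF}
A job selected in Step~(2) was released by time $r_j+d$, so it is not of the active type.
Hence the jobs selected in Step~(2) are exactly those that start a batch.
Moreover, a job can only be overtaken by jobs that are not much younger.

\begin{proposition}
\label{prop:overtake}
If \DEF selects job $x$ not later than job $z$, then $r_x\le r_z+F_z/2$.
\end{proposition}
\begin{proof}
Let $x$ be selected at time $t$.
If $z$ is not yet released, then $r_x\le t<r_z$.
Otherwise $r_j\le r_z$ for the oldest pending job $j$, and $r_x\le r_j+5d=(r_j+t)/2\le(r_z+c_z)/2$.
\end{proof}

\subsection{Competitiveness}
The next lemma says that, once the backlog is large, \OPT pays for every return of \DEF to a type.
Its proof uses only the following fact about the order of \OPT:
if $r_x+D\le r_y$, then \OPT completes $x$ before it starts $y$.

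\begin{lemma}
\label{le:charge}
Let jobs $i$ and $i'$ of the same type $\tau$ start batches of \DEF, with $i$ selected first.
Suppose that $d\ge D$ at all selections from that of $i$ to that of $i'$.
Then \OPT processes $i$ before $i'$, and between them it has overhead at least $s_\tau$ associated to jobs of type $\tau$.
\end{lemma}
\begin{proof}
Let $t$, $j$ and $d$ refer to the selection of $i$, so that $r_i\le r_j+d$.
Let $t'>t$ be the time at which the first job after the batch of $i$ is selected, and let $f$ and $d'$ be the oldest pending job and the value of $d$ at that time.
Then $r_f\ge r_j$.
Step~(1) does not apply at time $t'$.
Thus $\tau_f\ne\tau$, and whether or not $i'$ is released by time $t'$,
\begin{equation}\label{eq:horizon}
r_{i'}>r_f+5d'=\frac{r_f+t'}2\ge\frac{r_j+t}2=r_j+5d .
\end{equation}
In particular, \OPT processes $i$ before $i'$.
If it processes a job of another type between them, it also performs a setup for $\tau$ between them, and we are done.
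There are three cases.

First, suppose that both conditions of Step~(2) hold at time $t$.
Then $\tau\ne\tau_j$, and some job $q$ of type $\tau_j$ satisfies $r_i+D\le r_j+2d<r_q\le r_j+4d\le r_{i'}-D$.
So \OPT processes $q$ between $i$ and $i'$.

Second, suppose that the first condition fails, so that $i=j$.
Job $f$ has a type different from $\tau$ and was either pending at time $t$ or released later.
In both situations $r_f>r_i+d$.
By \eqref{eq:horizon}, also $r_{i'}>r_f+D$.
So \OPT processes $f$ between $i$ and $i'$.

Third, suppose that the second condition fails.
Then $i=j$, and no job of type $\tau$ is released in $(r_j+2d,r_j+4d]$.
Hence \OPT processes no job of type $\tau$ during $(r_j+3d,r_j+4d)$, an interval that lies between $i$ and $i'$ in \OPT.
Unless a job of another type is processed between $i$ and $i'$, this whole interval is overhead associated to a job of type $\tau$.
Its length is $d\ge s_\tau$.
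\end{proof}

\begin{theorem}
\label{th:defer}
\DEF is $26$-competitive.
With type-dependent setup times, it guarantees $F\le26\max\{F^*,s_{\max}\}$.
\end{theorem}
\begin{proof}
Let $z$ be a job with $F_z=F$.
Consider the last selection with $d<D$ that is not later than the selection of $z$, and let $t_0$ be its time.
It exists because $d=0$ at the first selection.
Let $J$ be the set of jobs selected from time $t_0$ up to and including $z$.
The machine does not idle during $[t_0,c_z]$, since $d=0$ after an idle period.
All jobs of $J$ are released after $t_0-10D$, so Proposition~\ref{prop:overtake} gives
\[
\spn(J)\le r_z+F/2-t_0+10D .
\]

Let $H$ consist of the jobs of $J$ that start a batch and are selected after $t_0$.
\OPT processes $J$ within a window of length $\spn(J)+F^*$ that begins at the first release time in $J$.
Suppose that $H$ contains $\ell\ge1$ jobs of type $\tau$.
By Lemma~\ref{le:charge}, between the first and the last of them \OPT has overhead at least $(\ell-1)s_\tau$ associated to jobs of type $\tau$.
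The window also contains a setup for $\tau$ before the first of them, unless $\tau$ is the type of the job of $J$ that \OPT processes first.
Summing over all types,
\[
w(J)+\sum_{i\in H}s_{\tau_i}\le\spn(J)+F^*+s_{\max}.
\]
The job selected at time $t_0$ causes at most one further setup.
Therefore $c_z-t_0\le\spn(J)+3D\le r_z+F/2-t_0+13D$.
Since $c_z-r_z=F$, we get $F\le26D$.
\end{proof}

\section{Smoothed Competitive Analysis}
\label{sec:smoothed}
We now turn to \BAL (Algorithm~\ref{alg:balance}), with the constant $\alpha=13$ chosen in \cite{source}.
The parameter $\lambda$ is meant to track the largest flow time seen so far, so we repeat the update in Step~(3) until its condition fails.
The effect of updating only once per job is described after Theorem~\ref{th:upper}.

\begin{algorithm}[ht]
\begin{enumerate}[(1)]
\item Start with $\lambda=\alpha$.
\item Give each pending job $j$ the key $r_j$ if it is of the active type and the key $r_j+\lambda$ otherwise.
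Select a job with smallest key, preferring the active type in a tie.
\item When a job $j$ completes, multiply $\lambda$ by $\alpha$ as long as $F_j\ge\alpha\lambda$.
\end{enumerate}
\caption{Description of \BAL \cite{source}}
\label{alg:balance}
\end{algorithm}

We consider the two smoothing distributions of \cite{source}.
In the \emph{uniform} case, $X$ is uniform on $(-\varepsilon,\varepsilon)$ with $0<\varepsilon<1$, and we put $\sigma\coloneqq\varepsilon/\sqrt3$ and $\beta\coloneqq\varepsilon$.
In the \emph{normal} case, $X$ is distributed as $\mathcal N(0,\sigma^2)$ conditioned on $(-1,1)$, with $0<\sigma<1$, and we put $\beta\coloneqq1$.
In both cases $\sigma\le\beta\le1$, and the constant in \eqref{eq:psi} is $\kappa=\beta^2/\sigma^2\ge1$.
We use only two properties of $X$.
\begin{enumerate}[(P1)]
\item For all real $u$, $\E e^{uX}\le e^{\sigma^2u^2/2}$.
\item The density $f$ of $X$ is even and log-concave, vanishes outside $(-\beta,\beta)$, and satisfies $\frac1{4\sigma}e^{-x^2/(2\sigma^2)}\le f(x)\le\frac1\sigma$ inside this interval.
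\end{enumerate}
Property (P2) is immediate.
In the uniform case, (P1) is the inequality $\sinh(x)/x\le e^{x^2/6}$.
In the normal case, $e^{-\sigma^2u^2/2}\,\E e^{uX}$ is the ratio of the probabilities that $\mathcal N(\sigma^2u,\sigma^2)$ and $\mathcal N(0,\sigma^2)$ give to $(-1,1)$, which is at most $1$.

From now on, $F$ and $F^*$ refer to the perturbed instance, and $\hat w(J)\coloneqq\sum_{j\in J}\hat p_j\le2w(J)$.

The upper bound is organized as follows.
We first show that \BAL is essentially no worse than an optimal scheduler whose jobs are longer by a factor of $1+O(s/\lambda)$ (Section~\ref{sec:setups}).
A large flow time then requires many nearby blocks of jobs, each of which almost overloads \OPT.
A block that is likely to almost overload \OPT is also fairly likely to overload it, unless its perturbations are forced to be close to $\beta$ (Section~\ref{sec:tails}).
If $F^*$ is small with noticeable probability, then the overload probabilities of all blocks have a small sum, however long the instance is.
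So a union bound over the whole instance is needed only for the exceptional blocks, and this is where $\Psi_2$ arises (Section~\ref{sec:upper}).
The matching lower bound follows in Section~\ref{sec:lower}.

\subsection{Estimation of Setups}
\label{sec:setups}
Fix a value $\lambda>0$ and go through the jobs of each type in order of release.
The first job is a \emph{leader}, and each further leader is the first job released more than $\lambda$ after the previous one.
Thus every job $j$ has a leader of its type released in $[r_j-\lambda,r_j]$.
Leaders do not depend on the perturbation.
If a nonempty set $J$ contains $\ell(J)$ leaders, we define its \emph{excess} as
\[
A_\lambda(J)\coloneqq\hat w(J)+s\,\ell(J)-\spn(J).
\]
The next two lemmas hold for every outcome of the perturbation.

\begin{lemma}
\label{le:opt}
If $F^*\le\lambda/2$, then $A_\lambda(J)\le2F^*+\frac{2s}\lambda\hat w(J)$ for every nonempty set $J$.
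\end{lemma}
\begin{proof}
\OPT processes $J$ within a window of length $\spn(J)+F^*$.
This proves the claim if $\ell(J)=0$.
Otherwise let $B\ge1$ be the number of batches of \OPT that contain a leader from $J$.
The window contains $B-1$ setups between these batches.
The remaining time $T\coloneqq\spn(J)+F^*-(B-1)s$ is at least $\hat w(J)$.
If two leaders lie in the same batch, at least $\lambda-F^*\ge\lambda/2$ time units pass between the completion of the first and the start of the second.
Hence $(\ell(J)-B)\lambda/2\le T$.
With $\gamma\coloneqq2s/\lambda\le1$ we obtain
\[
\hat w(J)+s\,\ell(J)\le\hat w(J)+sB+\gamma T\le T+sB+\gamma\hat w(J)=\spn(J)+F^*+s+\gamma\hat w(J).\qedhere
\]
\end{proof}

\begin{lemma}
\label{le:balance}
Let $\lambda\ge\alpha$ be a power of $\alpha$ with $\lambda>s+\max_j\hat p_j$.
If \BAL has $F\ge\alpha\lambda$, then $A_\lambda(J)\ge7\lambda$ for some set $J$.
\end{lemma}
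\begin{proof}
Let $z$ be the first job that completes with $F_z\ge\alpha\lambda$.
All selections up to that of $z$ use a parameter of at most $\lambda$.
So if a job $i$ is selected before a job $j$, and not later than $z$, then
\begin{equation}\label{eq:order}
r_i\le r_j+\lambda,\qquad\text{and even }r_i\le r_j\text{ if $i$ starts a batch.}
\end{equation}
Indeed, either $j$ is not yet released when $i$ is selected, or the key of $i$ is at most that of $j$.

Take the longest sequence of consecutively processed jobs that ends with $z$ and in which all flow times are at least $\lambda$.
Let $y$ be its first job.
The first job of the schedule and every job selected after an idle period have flow time below $\lambda$.
Thus the sequence contains no idle time, and $y$ directly follows a job $x$ with $F_x<\lambda$.
By \eqref{eq:order},
\[
F_y\le r_x+F_x+s+\hat p_y-r_y<3\lambda .
\]
In particular $y\ne z$.
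Let $J_0$ be the set of jobs after $y$ in the sequence.
As $F_y\ge\lambda$, all of them are selected with parameter exactly $\lambda$.

Suppose that $i,j\in J_0$ have the same type and both start a batch, with $i$ first.
We claim that $r_j>r_i+\lambda$.
Let $q$ be the first job after the batch of $i$.
If $j$ is pending when $q$ is selected, then $r_j>r_q+\lambda\ge r_i+\lambda$ by the selection rule and \eqref{eq:order}.
Otherwise $r_j>c_i\ge r_i+\lambda$.

Consequently, the jobs of $J_0$ that start a batch have distinct leaders.
Let $J$ consist of $J_0$ and these leaders.
Then $\hat w(J)+s\,\ell(J)\ge c_z-c_y$.
By \eqref{eq:order}, all jobs of $J$ are released in $[r_y-2\lambda,r_z+\lambda]$.
Hence $A_\lambda(J)\ge F_z-F_y-3\lambda\ge(\alpha-6)\lambda=7\lambda$.
\end{proof}

\subsection{Tails of the Perturbed Workload}
\label{sec:tails}
Let $\Lambda(u)\coloneqq\ln\E e^{uX}$, and let $\Lambda^*(y)\coloneqq\sup_{u\ge0}(uy-\Lambda(u))$ for $0\le y<\beta$.
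One can think of $\Lambda^*(y)$ as the cost of moving the mean of one perturbation to $y$.
The first lemma shows that a small further move is cheap, except near $\beta$, where the cost is already high.

\begin{lemma}
\label{le:rate}
Let $0<h\le\beta/4$.
\begin{enumerate}[(a)]
\item If $0\le y\le\beta-2h$, then $\Lambda^*(y+h)\le4550\,(\Lambda^*(y)+h^2/\sigma^2)$.
\item If $\beta-2h\le y<\beta$, then $\Lambda^*(y)\ge\frac1{28}\bigl(\kappa+\ln\frac\beta{4h}\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\omega(y)\coloneqq y^2/\sigma^2+\max\bigl\{0,\ln\frac\beta{2(\beta-y)}\bigr\}$.
We first show that
\begin{equation}\label{eq:omega}
\omega(y)/7\le\Lambda^*(y)\le65\,\omega(y).
\end{equation}

By (P1), $\Lambda^*(y)\ge y^2/(2\sigma^2)$.
This gives the lower bound for $y\le\beta/2$.
For $y>\beta/2$, use $\E e^{uX}\le e^{u\beta}/(\sigma u)$ with $u=1/(\beta-y)$ to get $\Lambda^*(y)\ge\ln\frac\sigma{\beta-y}-1$.
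Then
\[
\ln\frac\beta{2(\beta-y)}\le\Lambda^*(y)+1+\ln\frac\beta{2\sigma}\le\Lambda^*(y)+\frac{\beta^2}{2\sigma^2}\le\Lambda^*(y)+\frac{2y^2}{\sigma^2}\le5\Lambda^*(y),
\]
and the lower bound follows.

For the upper bound, first let $y\le\sigma/4$.
By (P2), $\Pr[|X|\ge\sigma/4]\ge1/2$.
Hence $\E e^{uX}=\E\cosh(uX)\ge\frac12(1+\cosh(u\sigma/4))=\cosh^2(u\sigma/8)$.
For $0\le z\le1$ we have
\[
\sup_v\,(vz-\ln\cosh v)=\tfrac{1+z}2\ln(1+z)+\tfrac{1-z}2\ln(1-z)\le z^2 .
\]
Taking $z=4y/\sigma$ yields $\Lambda^*(y)\le32y^2/\sigma^2$.
Now let $y>\sigma/4$ and $a\coloneqq\min\{\sigma,\beta-y\}$.
Chernoff's bound and (P2) give
\[
e^{-\Lambda^*(y)}\ge\Pr[X\ge y]\ge\frac a{4\sigma}e^{-(y+\sigma)^2/(2\sigma^2)} .
\]
So $\Lambda^*(y)\le\omega(y)+1+\ln8\le65\,\omega(y)$, because $\omega(y)\ge1/16$.
This proves \eqref{eq:omega}.

In case (a), $\beta-y-h\ge(\beta-y)/2$.
The logarithmic term of $\omega$ therefore grows by at most $\ln2$ from $y$ to $y+h$.
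It grows only if $y+h>\beta/2$, and then $\ln2\le4(y+h)^2/\sigma^2$.
Thus $\omega(y+h)\le10\,\omega(y)+10h^2/\sigma^2$.
In case (b), $\omega(y)\ge\kappa/4+\ln\frac\beta{4h}$.
Both claims now follow from \eqref{eq:omega}.
\end{proof}

We transfer this dichotomy to weighted sums.
We need two standard facts about log-concave densities on the real line.
They are closed under convolution, and a random variable with such a density is at least its mean with probability at least $1/e$ (Gr\"unbaum's inequality; see \cite[Section~5]{lv} for both).
Let $C_1\coloneqq3\cdot4550$.

\begin{lemma}
\label{le:shift}
Let $J$ be a set of $m\ge1$ jobs with $p_j\le D$, let $S\coloneqq\sum_{j\in J}p_jX_j$, and let $0<h\le\beta/4$.
For every real $x$, at least one of the following holds:
\begin{enumerate}[(a)]
\item $\Pr[S\ge x]\le\exp\Bigl(-\frac{w(J)}{56D}\bigl(\kappa+\ln\frac\beta{4h}\bigr)\Bigr)$,
\item $\Pr[S\ge x]^{C_1}\le\exp\bigl(2+C_1mh^2/\sigma^2\bigr)\cdot\Pr[S\ge x+h\,w(J)/2]$.
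\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le x<\beta w(J)$, choose $\theta\ge0$ such that the numbers $y_j\coloneqq\Lambda'(\theta p_j)\in[0,\beta)$ satisfy $\sum_jp_jy_j=x$.
Put
\[
I(x)\coloneqq\theta x-\sum_j\Lambda(\theta p_j)=\sum_j\Lambda^*(y_j).
\]
By the definition of $\Lambda^*$, we have $I(x)\le\sum_j\Lambda^*(y_j')$ for any $y_j'\in[0,\beta)$ with $\sum_jp_jy_j'=x$.
Moreover,
\begin{equation}\label{eq:cramer}
e^{-2-3I(x)}\le\Pr[S\ge x]\le e^{-I(x)} .
\end{equation}
The right inequality is Chernoff's bound.
For the left one, let $Q$ be the law of $S$ reweighted by $e^{\theta S}$.
It is log-concave, has mean $x$, and has relative entropy $I(x)$ with respect to the law of $S$.
Relative entropy does not increase if we only record whether $S\ge x$.
Therefore
\[
I(x)\ge Q([x,\infty))\ln\frac1{\Pr[S\ge x]}-\ln2\ge\frac1e\ln\frac1{\Pr[S\ge x]}-\ln2,
\]
which implies \eqref{eq:cramer}.

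If $x\ge\beta w(J)$, then (a) holds trivially.
Let $0\le x<\beta w(J)$ and $T\coloneqq\{j\in J:y_j>\beta-2h\}$.
If $w(T)\ge w(J)/2$, then $|T|\ge w(J)/(2D)$, and (a) follows from Lemma~\ref{le:rate}(b) and \eqref{eq:cramer}.
Otherwise, increase $y_j$ by $h$ for all $j\notin T$.
The new weighted sum $x'$ satisfies $x+h\,w(J)/2\le x'<\beta w(J)$.
Lemma~\ref{le:rate}(a) gives $3I(x')\le C_1(I(x)+mh^2/\sigma^2)$, and (b) follows from \eqref{eq:cramer}.
Finally, for $x=0$ we have $T=\emptyset$ and $I(x)=0$, so this argument proves (b) with $1$ on the left-hand side.
That covers all $x<0$.
\end{proof}

Our last tool counts disjoint bad events.
A \emph{range} is a set of consecutive indices.

\begin{lemma}
\label{le:poisson}
Let $\xi_1,\dots,\xi_m$ be independent.
Suppose that each nonempty range $J$ is declared a \emph{violation} or not, depending only on $(\xi_j)_{j\in J}$.
Let $N$ be the maximum number of pairwise disjoint violations, and suppose that $\Pr[N=0]=e^{-\eta}>0$.
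Then $\Pr[N\ge\nu]\le\eta^\nu/\nu!$ for all integers $\nu\ge0$.
\end{lemma}
\begin{proof}
We use induction on $\nu$, the case $\nu=0$ being trivial.
Let $e^{-\eta_t}$ be the probability that $\{t+1,\dots,m\}$ contains no violation, so that $\eta=\eta_0\ge\dots\ge\eta_m=0$.
Let $T$ be the smallest $t$ such that $\{1,\dots,t\}$ contains a violation, and $T=\infty$ if there is none.
By independence, $e^{-\eta}\le\Pr[T>t]\,e^{-\eta_t}$, and so $\Pr[T\le t]\le\eta-\eta_t$.
If $N\ge\nu$ and $T=t$, then $\{t+1,\dots,m\}$ contains $\nu-1$ disjoint violations, an event that is independent of $T=t$.
Induction and summation by parts give
\[
\Pr[N\ge\nu]\le\sum_{t=1}^m\Pr[T=t]\frac{\eta_t^{\nu-1}}{(\nu-1)!}\le\sum_{t=1}^m(\eta_{t-1}-\eta_t)\frac{\eta_t^{\nu-1}}{(\nu-1)!}\le\int_0^\eta\frac{x^{\nu-1}}{(\nu-1)!}\,dx .\qedhere
\]
\end{proof}

\subsection{Partitioning into Blocks and the Upper Bound}
\label{sec:upper}
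The following lemma is the core of the analysis.
It shows that if $F^*$ has even a small chance of being at most $D$, then an excess of order $\Psi D$ is unlikely.

\begin{lemma}
\label{le:core}
There is an absolute constant $C_0\ge1$ with the following property.
Let $D\ge\max\{s,1\}$, $K\ge C_0\Psi$ and $\lambda\coloneqq KD$, and suppose that $\Pr[F^*\le D]\ge K^{-3}$.
Then, with probability at least $1-K^{-2}$, every nonempty set $J$ of jobs with $p_j\le D$ satisfies $A_\lambda(J)<2\lambda$.
\end{lemma}
\begin{proof}
Since $K\ge C_0$, we may assume that $K$ exceeds any given absolute constant.
Number the jobs with $p_j\le D$ as $1,2,\dots$ in order of release, put $r_0\coloneqq r_1$, and define
\[
\xi_j\coloneqq\hat p_j+s\,\ell(\{j\})-(r_j-r_{j-1}),\qquad v_j\coloneqq\frac{4sp_j}\lambda .
\]
The $\xi_j$ are independent, $\xi_j\le3D$ and $v_j\le D$.
We write $\xi(J)$ and $v(J)$ for the sums over $J$.
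A range $J$ with first job $i$ satisfies $\xi(J)\le A_\lambda(J)\le\xi(J\setminus\{i\})+3D$.
Also, filling a set up to a range does not decrease its excess.
So it suffices to bound the probability that some range has $\xi(J)\ge\lambda$.
Put
\[
\nu\coloneqq\lfloor K/10\rfloor,\qquad\nu'\coloneqq\lceil\nu/18\rceil\ge K/200,\qquad\bar K\coloneqq K/\bar s\ge K .
\]
Note that $s/\lambda\le1/\bar K$.

\emph{Violations.}
Call a range $J$ a violation if $\xi(J)>2D+v(J)$.
Let $N(J)$ be the maximum number of disjoint violations inside $J$, and let $N$ be this number for the range of all indices.
By Lemma~\ref{le:opt}, there is no violation if $F^*\le D$.
Hence $\Pr[N=0]\ge K^{-3}$, and Lemma~\ref{le:poisson} gives
\begin{equation}\label{eq:few}
\Pr[N>K/10]\le(3\ln K)^\nu/\nu!\le K^{-3}.
\end{equation}
From any range we can repeatedly cut off the shortest prefix that is a violation.
Each such prefix has $\xi-v\le5D$, and the remainder has $\xi-v\le2D$.
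Thus every range satisfies
\begin{equation}\label{eq:range}
\xi(J)\le2D+v(J)+5D\,N(J).
\end{equation}

\emph{Blocks.}
Going from left to right, cut the indices into \emph{blocks} $b$ with $D\le v(b)\le2D$, leaving a final remainder with $v<D$.
Call a block \emph{heavy} if $\xi(b)\ge-4D$ and \emph{light} otherwise.
Divide the blocks into \emph{groups} of $\nu$ consecutive blocks, the last group possibly being smaller.

Suppose that $N\le K/10$ and that some range $J$ has $\xi(J)\ge\lambda$.
This range consists of $H$ heavy blocks, $L$ light blocks and at most two end pieces with $v\le2D$.
Applying \eqref{eq:range} to the heavy blocks and the end pieces, we get
\[
KD\le8D+4DH-4DL+5DN,\qquad\text{and hence}\qquad H-L\ge K/10 .
\]
The $H+L\ge\nu$ blocks of $J$ meet at most $3(H+L)/\nu$ groups, and at least half of these blocks are heavy.
So some group contains at least $\nu/6$ heavy blocks.

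There are at most $4sn/\lambda\le4\bar sn/K$ blocks in total.
If $K\ge7\sqrt{\bar sn}$, this is less than $K/10$, and the lemma follows from \eqref{eq:few}.
We therefore assume that $K<7\sqrt{\bar sn}$ and bound the probability that some group contains $\nu/6$ heavy blocks.

\emph{Consequences of $K\ge C_0\Psi$.}
Let $c\in(0,1/49]$ be an absolute constant, to be fixed below independently of $C_0$.
If $C_0$ is large enough, then
\begin{equation}\label{eq:psi1}
\min\{s,\,n/K^2\}\le c\,\sigma^2K\ln K .
\end{equation}
Otherwise, since $g$ is increasing, $g(s/\sigma^2)\ge g(cK\ln K)\ge cK/2$ and $g(n/\sigma^2)\ge g(cK^3\ln K)\ge cK^3/4$.
Together with $\sqrt{\bar sn}>K/7$, this gives $\Psi_1\ge cK/4$, which is impossible for $C_0>4/c$.

The left-hand side of \eqref{eq:psi1} is at least $\bar s/49$.
Hence $\sigma^{-2}\le\bar K\ln K\le\bar K^{4/3}$.
For $h\coloneqq64s/\lambda\le64/\bar K$, this yields
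\begin{equation}\label{eq:h}
\frac\beta{4h}\ge\frac{\sigma\bar K}{256}\ge\bar K^{1/4}.
\end{equation}
Next, $K\ge C_0\Psi_2$ means that $K\bar K(\kappa+\ln\ln n)\ge C_0^2\ln n$.
We deduce that
\begin{equation}\label{eq:psi2}
K\bar K(\kappa+\ln\bar K)\ge\tfrac14C_0^2\ln n .
\end{equation}
This is clear if $\bar K\ge(\ln n)^{1/4}$.
Otherwise $K\bar K<\sqrt{\ln n}$, so $\kappa+\ln\ln n>C_0^2\sqrt{\ln n}\ge2\ln\ln n$.
Then $\kappa>\ln\ln n$, and \eqref{eq:psi2} holds again.

\emph{Three kinds of blocks.}
For a block $b$, let $a_b\coloneqq\Pr[\xi(b)\ge-4D]$ and $q_b\coloneqq\Pr[\xi(b)>4D]$.
A block with $\xi(b)>4D$ is a violation, and different blocks are independent.
So $\prod_b(1-q_b)\ge K^{-3}$, which implies
\begin{equation}\label{eq:budget}
\sum_bq_b\le3\ln K .
\end{equation}
Call a block \emph{crowded} if it has more than $18n/\nu$ jobs.
Fewer than $\nu/18$ blocks are crowded.

Let $b$ be any other block, with $m$ jobs.
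We have $\lambda D/(4s)\le w(b)\le\lambda D/(2s)$, and thus $h\,w(b)/2\ge8D$.
As $\xi(b)$ differs from $\sum_{j\in b}p_jX_j$ by a constant, we can apply Lemma~\ref{le:shift} to the event that $b$ is heavy.
If alternative (a) holds, we call $b$ \emph{saturated}.
In this case $w(b)/D\ge\bar K/4$ and \eqref{eq:h} give
\begin{equation}\label{eq:saturated}
a_b\le\exp\bigl(-\bar K(\kappa+\ln\bar K)/896\bigr).
\end{equation}
Otherwise we call $b$ \emph{regular}.
From $m\le w(b)$ we get $mh^2\le2048s/K$, and from $m\le18n/\nu$ and $h\le64/K$ we get $mh^2=O(n/K^3)$.
By \eqref{eq:psi1}, we can fix $c$ so that $C_1mh^2/\sigma^2\le\frac14\ln K$.
Alternative (b) then gives
\begin{equation}\label{eq:regular}
a_b^{C_1}\le e^2K^{1/4}q_b\le K^{1/3}q_b .
\end{equation}

\emph{Counting heavy blocks.}
A group with at least $\nu/6$ heavy blocks contains $\nu'$ heavy saturated blocks or $\nu'$ heavy regular blocks.
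There are at most $n$ groups, each with at most $2^\nu$ subsets.
By \eqref{eq:saturated}, the first event occurs in some group with probability at most
\[
n\,2^\nu\exp\bigl(-K\bar K(\kappa+\ln\bar K)/179200\bigr).
\]
The product $K\bar K(\kappa+\ln\bar K)$ is at least $K^2$ and satisfies \eqref{eq:psi2}.
So this probability is at most $K^{-3}$ for large $C_0$.

For the second event, put $u_G\coloneqq K^{1/3}\sum_{b\in G}q_b/\nu'$ for each group $G$.
By \eqref{eq:budget}, $\sum_Gu_G\le K^{-1/2}$.
By \eqref{eq:regular} and the inequality of arithmetic and geometric means, any $\nu'$ given regular blocks of $G$ are all heavy with probability at most $u_G^{\nu'/C_1}$.
Since $\nu'\ge C_1$ and $\nu\le18\nu'$, the second event occurs in some group with probability at most
\[
2^\nu\sum_Gu_G^{\nu'/C_1}\le2^\nu\Bigl(\sum_Gu_G\Bigr)^{\nu'/C_1}\le\bigl(2^{18}K^{-1/(2C_1)}\bigr)^{\nu'}\le K^{-3}.
\]
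Together with \eqref{eq:few}, the total failure probability is at most $3K^{-3}\le K^{-2}$.
\end{proof}

To finish the upper bound, we take $D$ to be a low quantile of $F^*$.

\begin{theorem}
\label{th:upper}
The smoothed competitiveness of \BAL is $O(\Psi)$.
\end{theorem}
\begin{proof}
Fix an instance with $m\le n$ jobs.
We always have $F\le\sum_j(s+\hat p_j)\le2mF^*$.
The event $F^*<1$ requires $X_j<0$ for all $j$, so it contributes at most $2m2^{-m}\le1$ to $\E[F/F^*]$.
It now suffices to show that
\begin{equation}\label{eq:tail}
\Pr[F>tF^*\text{ and }F^*\ge1]=O(t^{-2})\qquad\text{for all }t\ge\alpha^6C_0\Psi ,
\end{equation}
since integrating over $t$ then gives $\E[F/F^*]\le\alpha^6C_0\Psi+O(1)$.

Let $D$ be the smallest number that is at least $1$ and satisfies $\Pr[F^*\le D]\ge t^{-2}$.
Then $D\ge s$ and $\Pr[1\le F^*<D]\le t^{-2}$.
Call a job \emph{large} if $p_j>D$.
Each large job independently has $\hat p_j>D$ with probability at least $1/2$.
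So there are at most $2\log_2t$ large jobs.

Suppose that $F>tF^*$ and $F^*\ge D$.
Let $\lambda$ be the largest power of $\alpha$ with $\alpha\lambda\le F$, so that $\lambda>tF^*/\alpha^2$.
Lemma~\ref{le:balance} applies and gives a set of excess at least $7\lambda$.
The large jobs contribute at most $2\log_2t\cdot2F^*\le\lambda$ to this excess.
After deleting them, we are left with a nonempty set $J$ of jobs with $p_j\le D$ and $A_\lambda(J)\ge6\lambda$.

For each fixed power $\lambda>tD/\alpha^2$, the number $K=\lambda/D$ satisfies $K\ge C_0\Psi$ and $K^3\ge t^2$.
By Lemma~\ref{le:core}, such a set $J$ exists with probability at most $(D/\lambda)^2$.
The sum over all these powers is at most $2\alpha^4t^{-2}$, which proves \eqref{eq:tail}.
\end{proof}

If Step~(3) of \BAL is executed at most once per job, then up to $\log_\alpha\lambda$ jobs of $J_0$ in Lemma~\ref{le:balance} are selected with a smaller parameter.
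The conclusion of that lemma becomes $A_\lambda(J)\ge7\lambda-s\log_\alpha\lambda$, and the same proof gives the bound $O(\Psi+\log(2+s))$.
For constant $s$ this makes no difference.

\subsection{The Lower Bound for Greedy-like Algorithms}
\label{sec:lower}
The adversary does not see the perturbation, so it cannot react to the choices of the algorithm as it does in the worst-case bound of \cite{source}.
We use random coins instead.
The construction has three parameters: a size $p\ge1$, a slack $\mu\in[0,1]$ and an integer $K\ge16$.
Put
\[
D\coloneqq\max\{s,p\},\qquad M\coloneqq K\lceil D/p\rceil,\qquad R\coloneqq K\lceil D/s\rceil,\qquad\rho\coloneqq(1+\mu)p .
\]
The instance consists of \emph{phases}, each with $M$ jobs of size $p$.
Phase $i$ begins at time $t_i\coloneqq(i-1)(M\rho+2s)$.
Its first two jobs are released at $t_i$, and its $l$-th job, for $l\ge3$, at $t_i+(l-2)\rho$.

There are three types in total.
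The first two jobs of phase $i$ receive the two types that differ from the long type of phase $i-1$; for the first phase, take any two types.
A fair coin decides which of these two is the \emph{long type} of phase $i$, and all further jobs of the phase receive this type.
The single job of the other type is the \emph{short job} of the phase.
A \emph{round} consists of $R$ consecutive phases, and the instance consists of one or more rounds.
We number all jobs in the order just described, so that $X_j$ is independent of the coins.

\begin{lemma}
\label{le:phases}
Suppose that with probability at least $1/2$ the perturbation satisfies both of the following:
\begin{enumerate}[(i)]
\item $p\sum_{j\in J}(X_j-\mu)\le D$ for every range $J$,
\item $p\sum_{j\in J}(X_j-\mu)\ge-sR/8$ for the set $J$ of jobs of some round.
\end{enumerate}
Then for every greedy-like algorithm there is an outcome of the coins for which $\E[F/F^*]=\Omega(K)$.
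\end{lemma}
\begin{proof}
Fix a perturbation that satisfies (i) and (ii), a round as in (ii), and the random bits of the algorithm.

To bound $F^*$, process the phases in order, each with its short job first and the other jobs in order of release.
Consider a job and the sequence of jobs that leads to it from the last job that did not have to wait for the machine.
If this sequence has $m$ jobs from $b$ phases, then it needs at most $2b$ setups, and its release times span at least $(m-2)\rho+2s(b-1)$.
It becomes a range after deleting at most two jobs.
By (i), the flow time of the job is at most $2s+2\rho+2p+D$.
Thus $F^*\le9D$.

Say that the algorithm \emph{wins} phase $i$ if the first job it selects from this phase is the short job, and this selection happens before $t_{i+1}$.
We claim that, given the earlier coins, it wins for at most one value of the $i$-th coin.
Suppose that it wins in both runs.
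The runs coincide until the first time that one of them selects a job of phase $i$.
This job $x$ is the short job of that run, so it precedes, in the current order, all other pending jobs that the two runs have in common.
At the same time, the other run therefore selects either $x$ or a job numbered $l\ge3$ in phase $i$.
Both are of its long type, a contradiction.
Hence the number $B$ of phases of our round that are not won has expectation at least $R/2$ over the coins.
As $B\le R$, we have $B\ge R/4$ with probability at least $1/3$.

Suppose that $B\ge R/4$ and $F\le Mp/4$.
Let $y_i$ be the job numbered $\lceil M/2\rceil$ in phase $i$.
The short job of phase $i$ is completed by the time $y_i$ is released, and $y_i$ is completed by time $t_{i+1}$.
For each phase of the round, list its short job and then $y_i$.
If the phase is not won, put the first job selected from it, which is of the long type, in front of these two.
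The algorithm processes the $2R+B$ listed jobs in the listed order, and neighbors in the list have different types.
So it performs at least $2R+B-1$ setups between the beginning of the round and the last completion of one of its jobs.
The jobs $J$ of the round are released within $R(M\rho+2s)$ time units and have total size $RM\rho+p\sum_{j\in J}(X_j-\mu)$.
By (ii) and $R\ge16$,
\[
F\ge p\sum_{j\in J}(X_j-\mu)+s(B-1)\ge sR/16 .
\]

Thus $B\ge R/4$ implies $F\ge\min\{Mp/4,sR/16\}\ge KD/16$.
Altogether, $F/F^*\ge K/144$ with probability at least $1/6$.
Averaging over the coins proves the lemma.
\end{proof}

We apply the lemma twice.
For $\Psi_1$, the slack is just large enough to absorb typical noise.
For $\Psi_2$, it absorbs all possible noise, and we repeat the round until an extreme perturbation is likely to occur.

\begin{theorem}
\label{th:lower}
Every greedy-like algorithm, deterministic or randomized, has smoothed competitiveness $\Omega(\Psi)$, even on instances with three types.
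\end{theorem}
\begin{proof}
Let $c\coloneqq1/2048$.
We prove the bound $\Omega(K)$ for $K=\lfloor c\Psi_1\rfloor$ and for $K=\lfloor c\Psi_2\rfloor$.
In each case we may assume that $K\ge16$, since the ratio is always at least $1$.

\emph{The term $\Psi_1$.}
If $1\le y\le a\,g(x)$ with $a\le1$, then $y\le x$ and so $y\ln y\le ax$.
Hence $K\le c\Psi_1$ implies
\[
2K^2\le\bar sn,\qquad K\ln K\le cs/\sigma^2,\qquad2K^3\ln K\le cn/\sigma^2 .
\]
Choose $p\coloneqq\max\{1,2sK^2/n\}$, so that $s/p=\min\{s,n/(2K^2)\}$.
These inequalities give
\[
s/p\ge2048\,\sigma^2K\ln K\qquad\text{and}\qquad\max\{s/p,\,p/s\}\le n/(2K^2).
\]
Use a single round.
It has $MR=K^2u\le n$ jobs, where $u\coloneqq\lceil\max\{s/p,p/s\}\rceil$.
Choose $\mu\coloneqq D/(16pKu)\le1$, and split the jobs into $K$ stretches of $Ku$ consecutive jobs.

By (P1) and Doob's maximal inequality, the probability that some prefix of a given stretch has $|p\sum X_j|>D/16$ is at most
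\[
2\exp\Bigl(-\frac{D^2}{512p^2\sigma^2Ku}\Bigr)\le2\exp\Bigl(-\frac{s}{1024p\sigma^2K}\Bigr)\le2K^{-2}.
\]
So with probability at least $1/2$ this happens in no stretch.
In that case, $p\sum(X_j-\mu)$ lies in $[-D/8,0]$ for each full stretch and is at most $D/8$ for each range inside a stretch.
This gives (i).
It also gives (ii), because $KD\le sR$.
Lemma~\ref{le:phases} applies.

\emph{The term $\Psi_2$.}
Choose $p\coloneqq\max\{s,1\}$ and $\mu\coloneqq\beta$, so that (i) always holds.
Now $M=K$ and $MR\le2K^2/\bar s$.
A round satisfies (ii) if all its jobs have $X_j\ge\beta-h$, where $h\coloneqq\bar s/(8K)$.
By (P2),
\[
\pi\coloneqq\Pr[X\ge\beta-h]\ge\frac{\min\{h,\beta\}}{4\sigma}e^{-\kappa/2}\ge\frac{\bar s}{32K}e^{-\kappa/2}.
\]
From $16\le K\le c\Psi_2$ we get
\[
\frac{32K}{\bar s}\le\frac{2K^2}{\bar s}\le\frac{\ln n}{2(\kappa+\ln\ln n)}\le\frac{\ln n}2 .
\]
Hence $\ln(1/\pi)\le\kappa+\ln\ln n$ and $\pi^{MR}\ge n^{-1/2}$.
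We use $\lfloor n/(MR)\rfloor\ge\sqrt n$ rounds.
Some round then satisfies (ii) with probability at least $1-1/e$, and Lemma~\ref{le:phases} applies again.
\end{proof}

Since \BAL is greedy-like, Theorems~\ref{th:upper} and~\ref{th:lower} combine to our main result.

\begin{theorem}
\label{th:main}
For all $n\ge3$ and $s>0$, and for uniform or truncated normal perturbations of any strength $\sigma$ as above, the smoothed competitiveness of \BAL is $\Theta(1+\Psi_1+\Psi_2)$, with $\Psi_1$ and $\Psi_2$ as in \eqref{eq:psi} and with absolute constants.
No greedy-like algorithm is better by more than a constant factor.
\end{theorem}

\begin{corollary}
For constant $s$, the smoothed competitiveness of \BAL is
\[
\Theta\left(\min\left\{\sqrt n,\ \frac1{\sigma^2\ln(2/\sigma)}\right\}+\sqrt{\frac{\ln n}{\kappa+\ln\ln n}}\right).
\]
If $\sigma$ is constant as well, it is $\Theta\bigl(\sqrt{\log n/\log\log n}\bigr)$ for both distributions.
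\end{corollary}
\begin{proof}
We only have to check that the third entry of the minimum in $\Psi_1$ can be dropped.
If $K\coloneqq\min\{\sqrt n,g(\sigma^{-2})\}\ge2$, then $n/\sigma^2\ge K^3\ln K$, and so $g(n/\sigma^2)^{1/3}=\Omega(K)$.
If $K<2$, both versions of the minimum are $\Theta(1)$.
\end{proof}

In summary, noise improves greedy-like algorithms from $\sqrt n$ to $\sqrt{\log n/\log\log n}$ but not to a constant, while a look at the pending jobs gives a constant ratio without any noise.
The assumption that $s$ is constant matters for the first statement: for $s\ge n$ and constant $\sigma$, Theorem~\ref{th:main} gives $\Theta((n/\log n)^{1/3})$.
We have not tried to optimize the constant $26$, and the exact optimal ratio of non-clairvoyant algorithms remains open.

\end{document}
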